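\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cloc}{\mathscr{C}_{\mathrm{loc}}}
\newcommand{\Sloc}{\mathscr{S}_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Localized vorticity and the method of images]{Deep water solitary waves with localized vorticity by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35R35, 76B15, 76B25, 76B45, 76B47}
\keywords{localized vorticity, deep water, solitary waves, method of images}

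\begin{document}

\begin{abstract}
We give short proofs of the existence, nonexistence, and asymptotic theorems of Chen, Walsh, and Wheeler for solitary waves with localized vorticity in infinite depth. The dipole form of the velocity at infinity comes from adding the Biot--Savart formula to its mirror image and expanding the kernel. One computation covers two and three dimensions, point vortices, and vortex sheets. The shape of the free surface then follows by averaging the dynamic boundary condition, and the absence of excess mass by balancing vertical momentum. For the capillary-gravity waves of Shatah, Walsh, and Zeng, we obtain the algebraic decay needed to apply these results from a single harmonic barrier.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a wave of permanent form travel with horizontal velocity $c=(c',0)$ over water of infinite depth, in dimension $n=2$ or $3$. Seen from a frame moving with the wave, the fluid fills a fixed region
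\[
\Omega:=\{x=(x',x_n)\in\R^{n-1}\times\R : x_n<\eta(x')\}
\]
with free surface $S:=\partial\Omega$ and upward unit normal $N$. The velocity $u$ and pressure $P$ obey
\begin{subequations}\label{problem}
\begin{alignat}{2}
(u-c)\cdot\nabla u+\nabla P+ge_n=0,\quad \nabla\cdot u&=0 &\qquad&\text{in }\Omega,\label{euler}\\
(u-c)\cdot N&=0&&\text{on }S,\label{kinematic}\\
P&=\sigma\nabla\cdot N&&\text{on }S,\label{dynamic}
\end{alignat}
\end{subequations}
where $g>0$ measures gravity and $\sigma\ge0$ surface tension. The wave is \emph{solitary} if $\eta$ tends to zero at infinity.

Much is known when the flow is irrotational. For $\sigma=0$ there are nonexistence theorems of Craig \cite{craig}, Hur \cite{hur}, Ifrim and Tataru \cite{it}, and Lokharu and Nilsson \cite{ln}. For $\sigma>0$ and $n=2$, Longuet-Higgins \cite{lh} worked with a dipole far field and found that the excess mass $\int\eta\,dx'$ vanishes. Sun \cite{sun} proved this identity and the decay rate using conformal maps and Green's functions. Wheeler \cite{wheeler} established the dipole asymptotics in both dimensions, by sending infinity to a boundary point with the Kelvin transform.

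Chen, Walsh, and Wheeler \cite{cww} extended Wheeler's method to flows with localized vorticity $\omega=\nabla\times u$. They also showed that it applies to the waves with a point vortex or vortex patch constructed by Shatah, Walsh, and Zeng \cite{swz}. (For recent constructions of related waves, see \cite{dz}.) The purpose of this paper is to prove their existence, nonexistence, and asymptotic theorems more simply. We know of no proof of these theorems other than the original one. We consider the same three classes of vorticity.

\subsection*{Case I-A: Non-singular localized vorticity}
Here $n=2$ or $3$, and
\begin{equation}\label{moment}
\omega\in L^1(\Omega)\cap L^\infty(\Omega),\qquad |x|^k\omega\in L^1(\Omega)\quad\text{for some }k>n^2.
\end{equation}
When $n=3$, \cite{cww} also requires $\omega\cdot N=0$ on $S$. We will not need this.

\subsection*{Case I-B: Localized vorticity with point vortices}
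Here $n=2$ and $\omega=\sum_i\varpi^i\delta_{\xi^i}+\omega_\ac$, where $\Xi=\{\xi^1,\dots,\xi^M\}\subset\Omega$ and $\omega_\ac$ satisfies \eqref{moment}. Equations \eqref{euler} hold in $\Omega\setminus\Xi$, and each vortex travels with the wave:
\begin{equation}\label{advection}
u(x)-\frac{\varpi^i}{2\pi}\nabla^\perp\log|x-\xi^i|\longrightarrow c\qquad\text{as }x\to\xi^i.
\end{equation}
Case I means either of these two cases. In Case I-A we set $\Xi=\emptyset$ and $\omega_\ac=\omega$.

\subsection*{Case II: Vortex sheet}
Two irrotational fluids with constant densities $\rho_\pm>0$ lie above $(+)$ and below $(-)$ the graph $S$. Each satisfies \eqref{euler}, with $P_\pm/\rho_\pm$ in place of $P$, and \eqref{kinematic}. Writing $\jump{f}:=f_+-f_-$, the dynamic condition is $\jump{P}=-\sigma\nabla\cdot N$. We assume $\jump\rho\ne0$. This is implicit in \cite{cww}, whose formula for $\eta$ has $\jump\rho$ in the denominator. It cannot be omitted, since for $\jump\rho=\sigma=0$ and $u=c=0$ every $\eta$ gives a solution.

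\subsection{Notation}
We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\jb{x}=(1+|x|^2)^{1/2}$. With $\gamma_2=2\pi$ and $\gamma_3=4\pi$, put
\[
K(x):=\frac{x}{\gamma_n|x|^n},\qquad Rx:=(x',-x_n).
\]
Thus $K$ is the gradient of the fundamental solution of $\Delta$. For a weight $w$, the space $C_w^{\ell+\alpha}(U)$ has the norm $\sup_{x\in U}w(x)\|f\|_{C^{\ell+\alpha}(U\cap B_1(x))}$. The subscript ``bdd'' means $w\equiv1$.

The surface is always $C^2$. On a bounded $C^2$ domain, an $L^q$ vector field with $1<q<\infty$ lies in $W^{1,q}$ if it is tangent to the boundary and has divergence and curl in $L^q$. (See \cite{as}; in the plane this is the $W^{2,q}$ theory of the Poisson equation.) Applying this to cutoffs of $u-c$, we may take weak solutions to satisfy $u\in W^{1,q}_{\mathrm{loc}}(\overline\Omega\setminus\Xi)$ for all $q<\infty$.

To treat both dimensions together we use the matrix $W_{ij}:=\partial_ju_i-\partial_iu_j$, so that $Wv=\omega v^\perp$ or $Wv=\omega\times v$. Let $Q:=P+gx_n$, or $Q_\pm:=P_\pm/\rho_\pm+gx_n$ in Case II. Away from $\Xi$, the momentum equation has the two equivalent forms
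\begin{equation}\label{lamb}
(u-c)\cdot\nabla u+\nabla Q=0,\qquad \nabla B=-W(u-c),\qquad\text{where } B:=Q+\tfrac12|u|^2-c\cdot u.
\end{equation}

\subsection{Statement of results}
The three theorems below correspond to Theorems 1.1, 1.2, and 1.5 of \cite{cww}. Numbering and formulas from that paper refer to its arXiv version. In the first theorem, $\rho$ without a subscript is the approximate radius of a vortex patch.

\begin{theorem}[Existence]\label{existence}
Fix $\sigma>0$ and $\alpha\in(0,1)$, and let $w(x):=\jb{x}^2/\jb{x_2}$. For sufficiently small parameters $\varpi$, $\rho>0$, and $\tau$, there are two families of two-dimensional solitary waves bifurcating from the state of rest, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item The waves in $\Cloc=\{(\eta,u,c)(\varpi)\}$ have vorticity $\varpi\delta_{(0,-1)}$. They satisfy $\eta\in C_w^{3+\alpha}(\R)$, and $u$ is of class $C_w^{2+\alpha}$ on $\overline\Omega$ outside any neighborhood of the vortex.
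\item The waves in $\Sloc=\{(\eta,u,c)(\varpi,\rho,\tau)\}$ have continuous vorticity with integral $\varpi$ and compact support $D\subset\Omega$. They satisfy $(\eta,u)\in C_w^{3+\alpha}(\R)\times C_w^{2+\alpha}(\overline\Omega\setminus D)$.
\item For both families, with $\rho:=0$ on $\Cloc$, and for every $\eps\in(0,1)$,
\begin{equation}\label{swz asymptotics}
\begin{aligned}
\eta&=\frac{\varpi^2}{g\gamma_2^2}\,\frac{1+O(\varpi^2+\rho^2)}{x_1^2}+O(|x_1|^{-2-\eps})&&\text{as }|x_1|\to\infty,\\
u&=\frac{2\varpi}{\gamma_2}\nabla\Big(\big(e_1+O(\varpi^2+\rho)\big)\cdot\frac{x}{|x|^2}\Big)+O(|x|^{-2-\eps})&&\text{as }|x|\to\infty.
\end{aligned}
\end{equation}
The errors involving $\varpi$ and $\rho$ are independent of $x$. In particular, if $\varpi\neq0$ then $\eta>0$ near infinity.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{cww}, part (c) is stated for $\eps<1/3$, and the coefficient of $x_1^{-2}$ is printed as $\varpi^2/(2g\gamma_2)$. The speed and dipole moment computed there give $\varpi^2/(g\gamma_2^2)$, as above. The coefficients for patches are found in \cite{cww} by letting $\rho\to0$, whereas we record the dependence on $\rho$. Parameterizing the patches so that the radius is $|\varpi|\rho$ gives the relative errors $O(\varpi^2)$ and $O(\varpi)$ stated there.
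\end{remark}

As in \cite{cww}, the waves themselves are those of \cite{swz}, and what must be proved is their behavior at infinity. The original argument flattens the domain, constructs the waves a second time in weighted spaces, and estimates $\eta'$ by Fourier analysis. We instead apply one a priori estimate twice, first to $\eta$ and then to $x_1\eta'$. This estimate also determines the coefficients in \eqref{swz asymptotics}. We therefore do not need the dipole moment identity \cite[Theorem 1.7]{cww}, and we do not revisit it.

The other two theorems concern waves of any amplitude. We assume that, for some $0<\eps<\delta\le1$,
\begin{equation}\label{decay}
\eta\in C^2_\bdd(\R^{n-1}),\quad \eta=O(|x'|^{1-n-\delta}),\quad \nabla\eta=O(|x'|^{-n-\delta}),\quad u=O(|x|^{1-n-\eps})
\end{equation}
at infinity. The hypothesis of \cite{cww} is the case $\delta=4\eps$. Since \eqref{decay} persists when $\eps$ is decreased, in Case I we normalize $\eps$ so that
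\begin{equation}\label{normalization}
n+\eps\le k/n.
\end{equation}
A slightly stronger normalization is used tacitly in \cite[Appendix A]{cww}. Appendix~\ref{appendix} shows that \eqref{normalization} is no restriction at all when $c\ne0$, and that it cannot be dropped when $c=0$.

\begin{theorem}[Nonexistence]\label{nonexistence}
Every solitary wave in Case I or II that satisfies \eqref{decay} has $\int_{\R^{n-1}}\eta\,dx'=0$. In particular, $\eta\ge0$ or $\eta\le0$ forces $\eta\equiv0$.
\end{theorem}

\begin{theorem}[Asymptotic form]\label{asymptotics}
Consider a solitary wave satisfying \eqref{decay}.
\begin{enumerate}[label=\rm(\alph*)]
\item In Case I, with $\eps$ normalized by \eqref{normalization}, there is $p=(p',0)$ such that, at infinity,
\[
\eta=\frac1g\,p'\cdot\nabla\Big(\frac{c'\cdot x'}{|x'|^n}\Big)+O(|x'|^{-n-\eps}),\qquad
u=\nabla\Big(\frac{p\cdot x}{|x|^n}\Big)+O(|x|^{-n-\eps}).
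\]
\item In Case II there are $p_\pm=(p'_\pm,0)$ such that, at infinity,
\[
\eta=\frac{\jump{\rho p'}}{g\jump\rho}\cdot\nabla\Big(\frac{c'\cdot x'}{|x'|^n}\Big)+O(|x'|^{-n-\eps}),\qquad
u_\pm=\nabla\Big(\frac{p_\pm\cdot x}{|x|^n}\Big)+O(|x|^{-n-\eps}).
\]
\end{enumerate}
\end{theorem}

In \cite{cww}, $u$ is split into a vortical part and a potential part. The first is expanded separately in each dimension. The second is handled by the Kelvin transform, removal of the resulting boundary singularity, and Schauder theory for an oblique derivative problem. We work with $u$ itself. Extended by zero, it is the field induced by $\omega$ and by a layer of sources and vorticity on $S$. To evaluate it at $x$, we add the image of this distribution in the horizontal plane through $(x',\eta(x'))$. The slowly decaying part of the layer almost cancels against its image, and what remains can be Taylor expanded.

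For Theorem~\ref{nonexistence} we use the vector field of \cite{wheeler,cww}, but written in terms of the pressure. It is then divergence free even when $\omega\ne0$. This removes the need for the streamline analysis and the Caffarelli--Kohn--Nirenberg inequalities in \cite[Section 4]{cww}.

The tools are classical. For the Biot--Savart formula, images, and multipole expansions see \cite{saffman}. Sun \cite{sun} used half-plane Green's functions for this problem after a conformal change of variables. Proving decay by absorption in truncated weighted norms is a standard device for solitary waves (compare \cite{cs,bl}), and commuting with $x\cdot\nabla$ is borrowed from the vector field method. The weight $w$ and its relation to the Poisson kernel come from \cite{cww}.

\section{Existence and algebraic decay}\label{existence section}

In this section we prove Theorem~\ref{existence}. The last step uses Theorem~\ref{asymptotics}, whose proof in Section~\ref{asymptotics section} is independent of this one.

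\subsection{The waves in Sobolev spaces}
For compactly supported vorticity in the lower half-plane, define
\[
\psi_V(x):=\frac1{2\pi}\int\log\frac{|x-y|}{|x-Ry|}\,d\omega(y),\qquad V:=\nabla^\perp\psi_V.
\]
Fix $s\ge6$. The construction in \cite[Theorems 2.1 and 2.3]{swz} provides families $\Cloc$ and $\Sloc$ of solutions with the following properties; see also \cite[Section 2.2]{cww}.
\begin{enumerate}[label=\rm(\roman*)]
\item As the parameters tend to zero, $\eta\to0$ in $H^s(\R)$, and $c=O(\varpi)$.
\item The vorticity has total mass $\varpi$ and total variation $O(|\varpi|)$. On $\Cloc$ it is $\varpi\delta_{(0,-1)}$. On $\Sloc$ it is continuous and supported on a closed Jordan domain $D$ within distance $O(\rho)$ of $(0,-1)$, with $\partial D$ and $\omega|_D$ of class $H^s$.
\item The velocity is $u=V+\nabla^\perp h$, where $h$ is harmonic in $\Omega$ and $\nabla h\in L^2(\Omega)$. On $S$,
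\begin{equation}\label{swz bc}
h+\psi_V+c_1\eta=0,\qquad \tfrac12|u|^2-c\cdot u+g\eta-\sigma\jb{\eta'}^{-3}\eta''=0.
\end{equation}
\end{enumerate}
In \cite{swz} the image of $\omega$ is a single point vortex. This changes $h$ by a harmonic function with gradient $O(\jb{x}^{-2})$, so (iii) is unaffected. The patches are listed there for $\varpi,\tau\ge0$ and quoted in \cite{cww} for both signs. The sign of $\varpi$ is reversed by $(u,c)\mapsto(-u,-c)$, and $\tau$ never enters our argument.

We take $\varpi\ne0$ and the parameters so small that $\|\eta\|_{C^{3+\alpha}}\le1/4$ and $\operatorname{supp}\omega\subset B_{1/4}(-e_2)$. In this section, the constants implied by $\lesssim$ do not depend on the parameters. Let $\xi:=\varpi^{-1}\int y\,d\omega$ be the center of vorticity, and let $d:=-\xi_2=1+O(\rho)$. Expanding the logarithm gives, outside the discs $B_{1/2}(\pm e_2)$,
\begin{equation}\label{V}
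|\partial^\beta V|\lesssim|\varpi|\jb{x}^{-2-|\beta|},\qquad V=\frac{\varpi d}{\pi}\nabla\Big(\frac{x_1}{|x|^2}\Big)+O(|x|^{-3}).
\end{equation}

We regard functions on $S$ as functions of $x_1$, and set
\[
a:=-c_1+\int_0^1V_1(x_1,t\eta)\,dt,\qquad b:=\jb{\eta'}^3\big(c-\tfrac12u|_S\big),\qquad m:=g\big(1-\jb{\eta'}^3\big).
\]
Since $\psi_V$ vanishes on $\{x_2=0\}$, the conditions \eqref{swz bc} become
\begin{equation}\label{linear form}
h=a\eta,\qquad g\eta-\sigma\eta''=m\eta+b\cdot u\qquad\text{on }S.
\end{equation}

Note that $h$ is bounded. Indeed, $(|h|-\sup_S|h|)_+$, extended by zero, is subharmonic in $\R^2$ and has gradient in $L^2$. Testing with logarithmic cutoffs shows that it is harmonic, and so it vanishes.

\subsection{A weighted estimate}
The function $\Pi(x):=(1-x_2)/|x-e_2|^2$ is positive and harmonic on $\overline\Omega$, and comparable to $1/w$ there. For $\theta\in[0,1]$, let $\|\cdot\|_{\ell,\theta}$ be the $C^{\ell+\alpha}$ norm with weight $1/(\Pi+\theta)$, on $\Omega$ or on $\R=\R\times\{0\}$. For $\theta=0$ it is equivalent to the norm of $C_w^{\ell+\alpha}$. For $\theta>0$ it is finite on all of $C_\bdd^{\ell+\alpha}$.

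Let $\ell\in\{2,3\}$, let $H\in C(\overline\Omega)$ be bounded and harmonic, and let $\zeta\in C^2_\bdd(\R)$. Then, uniformly in $\theta$,
\begin{equation}\label{two estimates}
\|H\|_{\ell,\theta}\lesssim\|H|_S\|_{\ell,\theta},\qquad \|\zeta\|_{\ell,\theta}\lesssim\|g\zeta-\sigma\zeta''\|_{\ell-2,\theta}.
\end{equation}
For the first estimate, note that $\Pi+\theta$ is harmonic. By the maximum principle for bounded harmonic functions, a bound $|H|\le C(\Pi+\theta)$ on $S$ extends to $\Omega$. The Schauder estimates for the Dirichlet problem on balls of radius $2$ then control the derivatives \cite[Chapter 6]{gt}. For the second, $\zeta$ and $\zeta'$ are convolutions of $g\zeta-\sigma\zeta''$ with exponentially decaying kernels, while a translation by $t$ changes $\Pi(x_1,0)+\theta=\jb{x_1}^{-2}+\theta$ by a factor of at most $2\jb{t}^2$. The bound on $\zeta''$ follows from the bound on $\zeta$.

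By \eqref{V}, $a=O(\varpi)$ in $C^{3+\alpha}_\bdd$. Taking $\theta=1$ in \eqref{two estimates} gives the same bound for $h$. Hence $b=O(\varpi)$ and $m\to0$ in $C^{2+\alpha}_\bdd$.

\begin{lemma}[Decay of bounded solutions]\label{absorption}
Let the parameters be sufficiently small, and let $\ell\in\{2,3\}$. Suppose that $\zeta\in C^{\ell+\alpha}_\bdd(\R)$ and a harmonic function $H\in C_\bdd^{\ell+\alpha}(\overline\Omega)$ satisfy
\begin{equation}\label{linear system}
H=a\zeta+f_1,\qquad g\zeta-\sigma\zeta''=m\zeta+b\cdot\nabla^\perp H+f_2\qquad\text{on }S.
\end{equation}
Then $\|\zeta\|_{\ell,0}\lesssim\|f_1\|_{\ell,0}+\|f_2\|_{\ell-2,0}$.
\end{lemma}

\begin{proof}
Let $\kappa\le1$ bound the norms of $a$, $b$, and $m$ just mentioned. For $\theta>0$, \eqref{two estimates} gives
\[
\|\zeta\|_{\ell,\theta}\lesssim\kappa\|\zeta\|_{\ell,\theta}+\kappa\|H\|_{\ell,\theta}+\|f_2\|_{\ell-2,\theta}
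\lesssim\kappa\|\zeta\|_{\ell,\theta}+\|f_1\|_{\ell,0}+\|f_2\|_{\ell-2,0}.
\]
The left side is finite, so for small $\kappa$ we can absorb the first term on the right. Now let $\theta\to0$.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{existence}]
By \eqref{linear form}, the pair $(\eta,h)$ solves \eqref{linear system} with $f_1=0$ and $f_2=b\cdot V$. Lemma~\ref{absorption} with $\ell=3$, followed by \eqref{two estimates}, yields
\begin{equation}\label{first pass}
\|\eta\|_{C_w^{3+\alpha}}\lesssim\varpi^2,\qquad\|h\|_{C_w^{3+\alpha}}\lesssim|\varpi|^3.
\end{equation}
The field $V$ satisfies \eqref{V} and is smooth away from the vorticity. For a patch it is $C^{2+\alpha}$ up to $\partial D$ from outside, by (ii) and the classical regularity of Newtonian potentials. This proves (a) and (b). Using the interior gradient estimate on $B_{|x_2|/2}(x)$ when $x_2\le-1$, we also deduce from \eqref{first pass} that
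\begin{equation}\label{grad h}
|\nabla h|\lesssim|\varpi|^3\jb{x}^{-2}\qquad\text{in }\Omega.
\end{equation}

Next let $X:=x_1\,d/dx_1$, $\zeta:=X\eta$, and $H:=x\cdot\nabla h$. Then $H$ is harmonic, and $\zeta,H\in C_\bdd^{2+\alpha}$ because $|x|\lesssim w$. For any function $F$ on $\overline\Omega$ we have $X(F|_S)=x\cdot\nabla F+(\zeta-\eta)\partial_2F$. Also $X\eta''=\zeta''-2\eta''$. Applying $X$ to \eqref{linear form} therefore shows that $(\zeta,H)$ solves \eqref{linear system} with
\begin{align*}
f_1&=(Xa)\eta-(\zeta-\eta)\partial_2h,\\
f_2&=-2\sigma\eta''+(Xm)\eta+(Xb)\cdot u+b\cdot\big(x\cdot\nabla V-\nabla^\perp h+(\zeta-\eta)\partial_2u\big).
\end{align*}
By \eqref{V} and \eqref{first pass}, $Xa\in C^{2+\alpha}_\bdd$ and $Xb,Xm\in C^\alpha_\bdd$. The same bounds then give $f_1\in C_w^{2+\alpha}$ and $f_2\in C_w^\alpha$. Lemma~\ref{absorption} with $\ell=2$ shows that $\zeta=O(x_1^{-2})$, that is, $\eta'=O(|x_1|^{-3})$.

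Thus \eqref{decay} holds with $\delta=1$ and any $\eps<1$, and $k$ may be taken arbitrarily large. By Theorem~\ref{asymptotics},
\begin{equation}\label{planar}
\eta=-\frac{p_1c_1}{gx_1^2}+O(|x_1|^{-2-\eps}),\qquad u=\nabla\Big(\frac{p_1x_1}{|x|^2}\Big)+O(|x|^{-2-\eps}).
\end{equation}
Comparison with \eqref{V} and \eqref{grad h} gives $p_1=\varpi d/\pi+O(|\varpi|^3)$.

It remains to find $c$, which we do as for a classical vortex pair. For a patch, $B$ is constant outside $D$, so integrating \eqref{lamb} gives $\int(u-c)\,d\omega=0$. The self-induced velocity contributes nothing to this integral, because $K$ is odd. Hence
\[
\varpi c=-\iint K(x-Ry)^\perp\,d\omega(y)\,d\omega(x)+\int\nabla^\perp h\,d\omega.
\]
For a point vortex the same identity is \eqref{advection}. Expand the kernel about $x=y=\xi$. The linear terms integrate to zero, and $K(\xi-R\xi)^\perp=e_1/(4\pi d)$, so
\[
c_1=-\frac{\varpi}{4\pi d}\big(1+O(\varpi^2+\rho^2)\big).
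\]
Inserting $p_1$ and $c_1$ in \eqref{planar} proves (c).
\end{proof}

\section{Asymptotics at infinity}\label{asymptotics section}

The lemmas of this section concern a single fluid below $S$ that satisfies \eqref{decay} and \eqref{normalization}. They use the momentum equation only in the form \eqref{lamb}, and they do not use the dynamic boundary condition. They therefore apply to both fluids in Case II, the upper one after reflection by $R$.

\subsection{Preliminary estimates}
Splitting the integral at $|z-y|=r^{-k/n}$ and using \eqref{moment}, we find for $r\ge1$ and all $z\in\R^n$ that
\begin{equation}\label{tail}
\int_{\Omega\cap\{|y|>r/4\}}\frac{|\omega_\ac(y)|}{|z-y|^{n-1}}\,dy\lesssim r^{-k/n}+r^{k(n-1)/n}r^{-k}\lesssim r^{-n-\eps}.
\end{equation}
We also need a crude modulus of continuity near the surface.

\begin{lemma}\label{holder}
The norm of $u$ in $C^{1/2}(\Omega\cap B_1(z))$ is bounded uniformly for $z\in S$ with $|z|$ large.
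\end{lemma}

\begin{proof}
Let $v:=\chi(\cdot-z)(u-c)$, where $\chi$ is a fixed cutoff equal to $1$ on $B_1$. Then $v$ is tangent to $S$, and $v$, $\nabla\cdot v$, and $\nabla\times v$ are bounded uniformly in $z$. For $y_n\le0$ put $\tilde v(y):=(v',v_n-v'\cdot\nabla\eta)(y',y_n+\eta(y'))$. Since $\tilde v_n=0$ on $\{y_n=0\}$, the extension $\tilde v(Ry):=R\tilde v(y)$ lies in $W^{1,2n}(\R^n)$. At corresponding points, $\nabla\tilde v$ and $\nabla v$ differ by $O(|v|+|\nabla\eta||\nabla v|)$. The Calder\'on--Zygmund inequality thus gives
\[
\|\nabla\tilde v\|_{L^{2n}}\lesssim\|\nabla\cdot\tilde v\|_{L^{2n}}+\|\nabla\times\tilde v\|_{L^{2n}}\lesssim1+|z|^{-n}\|\nabla\tilde v\|_{L^{2n}}.
\]
Absorb the last term and apply Morrey's inequality.
\end{proof}

\subsection{The image formula}
Let $U$ be the extension of $u$ by zero, and define the matrix of distributions
\[
\mu_{ij}:=\delta_{ij}\nabla\cdot U+\partial_jU_i-\partial_iU_j,\qquad\text{so that}\quad\sum_j\partial_j\mu_{ij}=\Delta U_i.
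\]
On $S$ we have $N\,dS=\nu\,dy'$, where $\nu:=(-\nabla\eta,1)$. By the divergence theorem and \eqref{kinematic}, $\mu$ equals $W$ in $\Omega$ and has density $\nu\otimes u-u\otimes\nu-(c\cdot\nu)I$ with respect to $dy'$ on $S$. We write
\[
\mu=\lambda+A\,dy'|_S,\qquad A:=e_n\otimes u-u\otimes e_n,\qquad\lambda^R:=R\lambda R.
\]
The measure $\lambda$ consists of $W$, including any point masses, and a density $O(|\nabla\eta|)$ on $S$. By \eqref{moment} and \eqref{decay},
\begin{equation}\label{sizes}
\int\jb{y}^{1+\eps}\,d|\lambda|<\infty,\qquad|A(y)|\lesssim\jb{y}^{1-n-\eps}.
\end{equation}
In particular $\mu$ is a finite measure. The density $A$ need not have a first moment, but it is odd under reflection: $RAR=-A$.

\begin{lemma}[Images]\label{images}
We have $\lambda^R(\R^n)=-\lambda(\R^n)=\int_SA\,dy'$. Moreover, fix $x\in\Omega\setminus\Xi$ and write $y^*:=Ry+2\eta(x')e_n$. Then
\begin{equation}\label{image formula}
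u(x)=\int d\lambda(y)\,K(x-y)+\int d\lambda^R(y)\,K(x-y^*)+\int_SA(y)\big[K(x-y)-K(x-y^*)\big]\,dy'.
\end{equation}
\end{lemma}

\begin{proof}
The entries of $\mu$ are first derivatives of $U$. Testing with a cutoff $\chi(y/L)$ gives $\int\chi(y/L)\,d\mu=O(L^{-\eps})$ by \eqref{decay}. Hence $\mu(\R^n)=0$, which together with $RAR=-A$ proves the first claim.

The difference $U(z)-\int d\mu(y)\,K(z-y)$ is harmonic in $\R^n$. Its averages over $B_L(z)$ tend to zero as $L\to\infty$, so it vanishes. Both terms are continuous off $S\cup\Xi$, so they agree pointwise there. Finally, $x^*$ lies above $S$, whence $u(x)=U(x)+RU(x^*)$. Since $K(x^*-y)=RK(x-y^*)$, this is \eqref{image formula}.
\end{proof}

\subsection{Asymptotic form of \texorpdfstring{$u$}{u}}

\begin{lemma}[Dipole]\label{dipole}
There is $p=(p',0)$ such that $u=\nabla(p\cdot x/|x|^n)+O(|x|^{-n-\eps})$ as $|x|\to\infty$ in $\overline\Omega$.
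\end{lemma}

\begin{proof}
Let $x\in\Omega$ with $r:=|x|$ large, and let $d:=\eta(x')-x_n$ be its depth.

\emph{The leading term.} In \eqref{image formula}, replace the function $K(x-\cdot)$ by its Taylor polynomial $T(y):=K(x)-(y\cdot\nabla)K(x)$. By the first claim of Lemma~\ref{images}, the multiples of $K(x)$ cancel, and so do the terms containing $\eta(x')$. What is left is
\[
u_0(x):=-\int d\lambda(y)\,(y\cdot\nabla)K(x)-\int d\lambda^R(y)\,(Ry\cdot\nabla)K(x)-2\Big(\int_S\eta A\,dy'\Big)\partial_nK(x).
\]
This field is a constant-coefficient combination of first derivatives of $K$. It is real analytic in $\R^n\setminus\{0\}$, homogeneous of degree $-n$, and satisfies $u_0(Rx)=Ru_0(x)$.

\emph{The error away from $x$.} Let $E(y):=K(x-y)-T(y)$. If $|x-y|\ge r/8$, then
\begin{equation}\label{taylor}
|E(y)|\lesssim r^{-n-\eps}|y|^{1+\eps},\qquad|\nabla E(y)|\lesssim r^{-n}\min\{|y|/r,1\}.
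\end{equation}
This follows from Taylor's theorem for $|y|\le r/2$, and term by term for $|y|\ge r/2$. In the latter range $T$ obeys the same bounds. Put
\[
Z:=\{y:|x-y|<r/4\ \text{ or }\ |x-y^*|<r/4\}.
\]
Since $\eta$ is bounded, $|y^*|=|y|+O(1)$, and for $y\in S$ the segment $[y,y^*]$ has bounded length. In particular $|y|,|y^*|\ge2r/3$ on $Z$. We apply \eqref{taylor} to $E$ off $Z$ and to $T$ on $Z$, using the gradient bound in the third integral. By \eqref{sizes} and $\eps<1$, the total contribution to $u(x)-u_0(x)$ is at most a constant times
\[
r^{-n-\eps}\int\jb{y}^{1+\eps}\,d|\lambda|+r^{-n}\int_{\R^{n-1}}\jb{y'}^{1-n-\eps}\min\{\jb{y'}/r,1\}\,dy'\lesssim r^{-n-\eps}.
\]

\emph{The error near $x$.} It remains to bound the integrals in \eqref{image formula} over $Z$. This set contains no point vortices, and $|x-y^*|=|x^*-y|$. The bulk therefore contributes $O(r^{-n-\eps})$ by \eqref{tail}.

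If $y\in S\cap Z$, then $|x'-y'|<r/4$ and $|x_n|\le r/4+O(1)$. So the segment $[x',y']$ lies outside $B_{r/2}$, and \eqref{decay} gives
\[
|\nabla\eta(y')|\lesssim r^{-n-\delta},\qquad|y-y^*|=2|\eta(y')-\eta(x')|\lesssim r^{-n-\delta}|x'-y'|.
\]
The segment $[y,y^*]$ has midpoint $(y',\eta(x'))$, so its distance from $x$ is $\gtrsim|x'-y'|+d$. Each surface integrand is therefore $O\big(r^{-n-\delta}(|x'-y'|+d)^{1-n}\big)$. Integrating over $|x'-y'|<r/4$, we arrive at
\[
|u(x)-u_0(x)|\lesssim r^{-n-\eps}+r^{-n-\delta}\log(1+r/d).
\]
As $\delta>\eps$, the right side is $O(r^{-n-\eps})$ when $d\ge r^{-8}$. When $0\le d<r^{-8}$, move $x$ down by $2r^{-8}$. By Lemma~\ref{holder} this changes $u-u_0$ by $O(r^{-4})$, and $n+\eps<4$. Thus $u=u_0+O(r^{-n-\eps})$ up to the surface.

\emph{The leading term is a dipole.} As $L\to\infty$, the fields $L^nu(L\,\cdot)$ converge to $u_0$ locally uniformly in $\{x_n<0\}$. They are divergence free, and by \eqref{moment} their curls are $O(L^{1-k})$ in $L^1_{\mathrm{loc}}$. So $u_0$ is divergence and curl free there, and by analyticity in all of $\R^n\setminus\{0\}$. Euler's identity for homogeneous functions now gives $u_0=\nabla\varphi$, with $\varphi:=x\cdot u_0/(1-n)$. The function $\varphi$ is harmonic and homogeneous of degree $1-n$. Its restriction to the unit sphere is therefore a spherical harmonic of degree one, that is, $\varphi=p\cdot x/|x|^n$. Since $\varphi$ is even in $x_n$, we have $p_n=0$.
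\end{proof}

\subsection{Asymptotic forms of the pressure and \texorpdfstring{$\eta$}{eta}}

\begin{lemma}[Pressure]\label{pressure}
There is a constant $Q^\infty$ such that, as $|x|\to\infty$ in $\overline\Omega$,
\[
B=Q^\infty+O(|x|^{-n-\eps}),\qquad Q=Q^\infty+c\cdot\nabla\Big(\frac{p\cdot x}{|x|^n}\Big)+O(|x|^{-n-\eps}).
\]
\end{lemma}

\begin{proof}
By \eqref{lamb}, $|\nabla B|\lesssim|\omega_\ac|$ for large $|x|$. The map $y\mapsto(y',y_n+\eta(y'))$ is bi-Lipschitz and moves points a bounded distance. Composing with it, we may regard $B$ as a function on the lower half-space. For $z_n\le0$ and $|z|=r$ large, consider the convex set $G:=B_{r/2}(z)\cap\{y_n<0\}$. The potential estimate \cite[Lemma 7.16]{gt} and \eqref{tail} give
\[
\operatorname*{osc}_G B\lesssim\sup_{x\in G}\int_G\frac{|\nabla B(y)|}{|x-y|^{n-1}}\,dy\lesssim r^{-n-\eps}.
\]
A bounded number of such sets cover the connected half-annulus $\{r\le|y|\le2r,\ y_n<0\}$. Summing over dyadic $r$ proves the first statement. The second follows from $Q=B+c\cdot u-\frac12|u|^2$ and Lemma~\ref{dipole}.
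\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotics}]
Lemma~\ref{dipole} gives the expansions of $u$ and $u_\pm$. We treat Case I together with Case II by setting $\rho_-=1$ and $\rho_+=0$. The dynamic condition then reads
\begin{equation}\label{jump}
g\jump\rho\,\eta=\jump{\rho Q}-\sigma\nabla\cdot\frac{\nabla\eta}{\jb{\nabla\eta}}\qquad\text{on }\R^{n-1}.
\end{equation}
Average this over the unit ball centered at $x'$. By \eqref{decay}, the average of $\eta$ is $\eta(x')+O(|x'|^{-n-\delta})$. By the divergence theorem, the average of the curvature term is $O(|x'|^{-n-\delta})$. The dipole term in Lemma~\ref{pressure} has gradient $O(|x|^{-n-1})$, so it may be evaluated at $(x',0)$, where it is symmetric in $c$ and $p$. We obtain
\[
g\jump\rho\,\eta(x')=\jump{\rho Q^\infty}+\jump{\rho p'}\cdot\nabla\Big(\frac{c'\cdot x'}{|x'|^n}\Big)+O(|x'|^{-n-\eps}).
\]
Letting $|x'|\to\infty$ shows that
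\begin{equation}\label{constant}
\jump{\rho Q^\infty}=0,
\end{equation}
and the theorem follows.
\end{proof}

\section{Nonexistence}

\begin{proof}[Proof of Theorem~\ref{nonexistence}]
In either fluid, consider the flux of vertical momentum
\[
F:=u_n(u-c)+(Q-Q^\infty)e_n.
\]
By \eqref{lamb} it is divergence free away from $\Xi$, and by \eqref{kinematic} we have $F\cdot N\,dS=(Q-Q^\infty)\,dx'$ on $S$. Lemmas~\ref{dipole} and \ref{pressure} give $F=O(|x|^{-n})$, so its flux through the fluid portion of $\partial B_L$ tends to zero as $L\to\infty$.

Near a point vortex, put $z:=x-\xi^i$ and $v:=u-c$. Then
\[
F=v_2v+\big(B-\tfrac12|v|^2+\tfrac12|c|^2-Q^\infty\big)e_2.
\]
By \eqref{advection}, $v=\varpi^iK(z)^\perp+o(1)$. By \eqref{lamb}, $\nabla B=O(1/|z|)$, so $B=O(\log(1/|z|))$. Hence $F$ is an even function of $z$ plus $o(1/|z|)$. An even field has no flux through a circle centered at $z=0$, so the flux of $F$ through shrinking circles tends to zero.

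The divergence theorem now gives $\int_S(Q-Q^\infty)\,dx'=0$ for each fluid. Integrate \eqref{jump} over $\{|x'|<L\}$ and use \eqref{constant}. The curvature term contributes $O(L^{-2-\delta})$, and letting $L\to\infty$ leaves $g\jump\rho\int\eta\,dx'=0$.
\end{proof}

\appendix
\section{The normalization of \texorpdfstring{$\eps$}{epsilon}}\label{appendix}

This appendix is not used above. Its purpose is to show that \eqref{normalization} costs nothing when $c\neq0$ and is needed when $c=0$. The lemma makes precise the familiar observation that localized vorticity cannot sit on unbounded streamlines; see the introduction of \cite{swz}.

\begin{lemma}
If a wave in Case I satisfies \eqref{decay} and $c\ne0$, then $\omega$ has bounded support. In particular, $k$ can be chosen so that \eqref{normalization} holds.
\end{lemma}

\begin{proof}
Let $v:=u-c$ and $e:=-c/|c|$. Choose $L$ so that $|u|\le|c|/6$ on $\Omega_L:=\Omega\cap\{|x|>L\}$. We claim that if $f\in L^1\cap L^\infty(\Omega_L)$ and $\nabla\cdot(fv)=0$, then $f=0$ for $|x|>4L$.

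Since $v$ is divergence free and in $W^{1,1}_{\mathrm{loc}}$, the renormalization theorem of DiPerna and Lions \cite{dl} gives $\nabla\cdot(|f|v)=0$. We test this with $\phi_\pm:=\max\{\pm e\cdot x+|x|/2-2L,0\}$, which vanishes for $|x|\le4L/3$. A cutoff near $S$ can be removed because $v$ is continuous and tangent to $S$. A cutoff at infinity can be removed because $f\in L^1$ and $\phi_\pm$ grows linearly. Thus $\int|f|\,v\cdot\nabla\phi_\pm\,dx=0$. But $\pm v\cdot\nabla\phi_\pm\ge|c|/4$ on $\{\phi_\pm>0\}$, and these two sets cover $\{|x|>4L\}$. The claim follows.

By Lemma~\ref{pressure}, with a smaller $\eps$ if necessary, $B-Q^\infty$ is integrable on $\Omega_L$. Also $v\cdot\nabla B=0$ by \eqref{lamb}. The claim shows that $B$ is constant for large $|x|$, so $Wv=0$ there. If $n=2$, this means $\omega=0$. If $n=3$, it means $\omega=fv$ with $f\in L^1\cap L^\infty$. Since $\nabla\cdot\omega=0$, the claim applies again with a larger $L$.
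\end{proof}

\begin{remark}
Let $n=2$, $c=0$, and $\eta\equiv0$. Let $v:=\nabla^\perp\psi$, where $\psi\ne0$ is smooth, radial, and supported in the unit disc. Then $v$ is a steady Euler flow whose pressure is constant outside the disc. Consequently
\[
u(x):=\sum_{j\ge2}s_j\,v\Big(\frac{x+2^je_2}{s_j}\Big),\qquad s_j:=\frac{2^{-jk/2}}{j},
\]
solves \eqref{problem}. It satisfies \eqref{moment}, and \eqref{decay} for every $\eps<1$. Since $u$ vanishes between the eddies, the only possible dipole moment is $p=0$. On the $j$th eddy, $\sup|u|$ is comparable to $2^{-jk/2}/j$. So $u=O(|x|^{-2-\eps})$ if and only if $2+\eps\le k/2$, which is \eqref{normalization}.
\end{remark}

\end{document}
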